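\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PM}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Necessary and Sufficient Conditions for Network Inference]
{Necessary and Sufficient Conditions for Inference with Network Dependent Random Variables}
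\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the networks on which standard large-sample inference is valid. The usual limit theory requires dependence to decay faster than neighborhoods grow, which on a small-world network confines peer effects to a small interval around zero. We show that this tradeoff is absent from a class of stable models that includes contractive nonlinear systems, Markov random fields under Dobrushin's condition, and subcritical contagion. On undirected networks without dominant nodes, four statements are equivalent: the central limit theorem holds throughout the class; the variance of the sample mean can be estimated consistently; confidence intervals of oracle length exist; and the random walk on the network does not begin to mix in a bounded number of steps. The last condition does not involve the strength of the interaction. When it holds, one explicit heteroskedasticity and autocorrelation consistent (HAC) estimator works for all the models. For functions of independent shocks, we also give a necessary and sufficient condition for the central limit theorem in terms of an arbitrary matrix of influence bounds.
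\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask when data from a single large network support the usual confidence interval for a mean. This requires a central limit theorem (CLT) and a consistent standard error. For a broad class of interaction models, we show that both are available exactly when the network satisfies one condition, which can be computed from the network alone.

The standard theory is due to \citet{KMS}, henceforth KMS, who build on the $\psi$-dependence of \citet{DL}. Their conditions balance the decay of dependence against the growth of neighborhoods. If the dependence coefficient at distance $s$ is $\gamma^s$ and expected degrees are $\pi_n$, their Condition NF requires $\gamma<\pi_n^{-3}$. With ten friends per person this means $\gamma<0.001$, and no fixed $\gamma>0$ is allowed when degrees grow. Yet the linear-in-means model and its nonlinear relatives are well defined for every $\gamma<1$. This leaves open how much of the restriction comes from the problem itself.

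We have three main results. The first, Theorem \ref{thm:main}, concerns undirected networks without dominant nodes. The CLT holds for all stable models if and only if, for every fixed number of steps, a random walk started at a typical node is asymptotically singular with respect to the uniform distribution. The same condition is necessary and sufficient for the existence of a consistent variance estimator, and for the existence of confidence intervals of oracle length. It holds on every sequence of unweighted networks with uniformly integrable squared degrees. On Erd\H{o}s--R\'enyi networks, it holds if $\pi_n=n^{o(1)}$ and fails if $\pi_n\ge n^a$ for some $a>0$. Thus on sparse networks every $\gamma<1$ is allowed, while at polynomial degrees no $\gamma>0$ is small enough to protect all models.

Second, Theorems \ref{thm:CLT} and \ref{thm:HAC} give finite-sample bounds for the normal approximation and for HAC estimation. They need no metric, symmetry of influence, or degree condition. They imply that, on networks without dominant nodes, the HAC estimator of KMS is consistent for every stable model whenever the bandwidth diverges and the average neighborhood that it covers has $o(n)$ nodes.

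Third, Theorem \ref{thm:influence} treats functions of independent shocks. For an arbitrary matrix of bounds on the influence of each shock on each outcome, it gives a necessary and sufficient condition for the CLT, using only $p>2$ moments.

The approach is to record dependence pair by pair rather than by distance. A node with many neighbors typically reacts only weakly to each, and a bound indexed by distance loses this dilution. We use a covariance inequality with a matrix of coefficients, and let its test functions have gradients of linear growth. The extra room allows us to place the HAC estimator itself inside Stein's identity. As a result, the two quantities that control the bias and the variance of the HAC estimator also control the normal approximation.

Covariance inequalities in terms of coordinatewise Lipschitz constants go back to \citet{Newman} and \citet{Follmer}; see also \citet{BS}. Versions with $L^2$ norms of gradients are known for continuous spin systems \citep{Menz}. Our use of Stein's method descends from \citet{Bolthausen}. CLTs for spin systems were obtained by \citet{Kunsch} on lattices, by \citet{DLLY} on transitive graphs, and by \citet{FXZ} through martingale embedding.

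Growth conditions remain common in network econometrics; see \citet{Leung} and \citet{SZ}. For linear models they are known to be unnecessary for the CLT \citep{KP}. The closest work on nonlinear models is \citet{JWWX}, who extend the functional dependence of \citet{Wu} and \citet{EVW} to data without a metric. Their conditions for the CLT are sufficient ones, formulated with second-order differences as in \citet{Chatterjee}, and they leave variance estimation open. \citet{CJMT} give high-level sufficient conditions on covariances. \citet{LL} treat heterogeneous linear autoregressions by averaging over a random graph, whereas we condition on the network. On the negative side, \citet{ACOT} show that dominant units can destroy normality, and \citet{KS} show that variances need not be estimable with large clusters. We know of no earlier necessary and sufficient condition of the kind proved here.

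Our dependence notion differs from $\psi$-dependence, and we make no claim about general strongly mixing arrays. Also, necessity refers to a class of models. A particular parametric model may admit inference on a network that violates our condition.

Section \ref{sec:dep} defines the dependence notion, states the characterization, and gives examples. Section \ref{sec:lim} contains the CLTs, and Section \ref{sec:HAC} treats variance estimation. All proofs are in the Appendix.

\section{Network Dependence and Examples}\label{sec:dep}

\subsection{Network Topology and Random Walks}

A network on $\{1,\dots,n\}$ is a symmetric matrix $A$ of nonnegative weights. We give each isolated node a loop of weight one, so that the degrees $d_i=\sum_jA_{ij}$ are positive. Let $W_{ij}=A_{ij}/d_i$. This is both the usual peer-averaging matrix and the transition matrix of the random walk. We write $W^s_{ij}$ for the entries of $W^s$, and put
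\[
M_\gamma=(I-\gamma W)^{-1}=\sum_{s\ge0}\gamma^sW^s,\qquad 0<\gamma<1 .
\]
Let $\dist(i,j)$ be the length of a shortest path, and $\delta_n(s)$ the average number of nodes within distance $s$ of a node. We usually suppress the index $n$. Inequalities, minima and absolute values of vectors and matrices are entrywise, $\|\cdot\|$ is the Euclidean norm, and $\|\cdot\|_p$ is the $L^p$ norm. The network is nonrandom. With a random network or common shocks, the results apply to the conditional distribution.

The total $s$-step influence of node $j$ is $c_{s,j}=\sum_iW^s_{ij}$. The next assumption rules out dominant nodes and requires most degrees to be of a common order.

\begin{assumption}\label{as:deg}
(a) $\lim_{\lambda\to\infty}\sup_{n,s}n^{-1}\sum_jc_{s,j}^2\,1\{c_{s,j}>\lambda\}=0$.

(b) For some $\bar d_n>0$, $\lim_{\lambda\to\infty}\sup_nn^{-1}\#\{i:d_i/\bar d_n\notin[\lambda^{-1},\lambda]\}=0$.
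\end{assumption}

We call numbers $x_{n,i}\ge0$ uniformly integrable if $\sup_nn^{-1}\sum_ix_{n,i}1\{x_{n,i}>\lambda\}\to0$ as $\lambda\to\infty$.

\begin{lemma}\label{lem:deg}
Assumption \ref{as:deg} holds if either \textup{(i)} $d_i\ge\bar d_n$ for all $i$ and $(d_i/\bar d_n)^2$ is uniformly integrable, or \textup{(ii)} $\sup_nn^{-1}\sum_i\{(d_i/\bar d_n)^5+(\bar d_n/d_i)^5\}<\infty$.
\end{lemma}

In particular, it holds for all regular networks, dense or sparse. The condition that decides the problem is the following.

\medskip\noindent\textbf{Condition RW.} For every fixed $s\ge1$,
\[
\rho_n(s)=\frac1n\sum_{i,j}\min\Big\{W^s_{ij},\frac1n\Big\}\to0 .
\]

Here $1-\rho_n(s)$ is the total variation distance between the $s$-step walk and the uniform distribution, averaged over starting points. Since $\rho_n(s)\le\delta_n(s)/n$, Condition RW holds whenever the distance between two random nodes diverges, however slowly. It can also hold on networks of bounded diameter, if the walk rarely takes the shortcuts.

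\subsection{Network Dependent Processes}

Let $Y=(Y_1,\dots,Y_n)^\top$ have finite fourth moments, and write
\[
Z=Y-\E Y,\qquad S=\one^\top Z,\qquad\sigma^2=\Var(S).
\]
For a nonzero symmetric matrix $\Theta\ge0$, let
\[
\theta_i=\sum_j\Theta_{ij},\qquad\tau^2=\sum_i\theta_i,\qquad\|u\|_\Theta^2=\sum_i\theta_iu_i^2 .
\]
Note that $|u|^\top\Theta|u|\le\|u\|_\Theta^2$. We say that $f\in C^1(\R^n)$ has \emph{slope} $\ell\in[0,\infty)^n$ if for each $i$ there are $\alpha_i\ge0$ and $u_i\in\R^n$ with
\begin{equation}\label{eq:slope}
|\partial_if(z)|\le\alpha_i+|u_i^\top z|\ \text{ for all }z,\qquad\alpha_i+\|u_i\|_\Theta\le\ell_i .
\end{equation}
For a Lipschitz function we may take $u_i=0$, and $\ell_i$ is then a Lipschitz constant in coordinate $i$. Quadratic forms also have slopes.

\begin{definition}\label{def:dep}
$Y$ is \emph{$\Theta$-dependent} if, for all $f$ and $g$ with slopes $\ell$ and $\ell'$,
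\[
|\Cov(f(Z),g(Z))|\le\ell^\top\Theta\,\ell' .
\]
\end{definition}

The two functions may share arguments. The property persists when $\Theta$ is increased, and $cY$ is $c^2\Theta$-dependent. Taking linear functions gives
\begin{equation}\label{eq:lin}
|\Cov(Y_i,Y_j)|\le\Theta_{ij},\qquad\|u^\top Z\|_2\le\|u\|_\Theta,\qquad\sigma\le\tau .
\end{equation}
In particular, the law of large numbers holds when $\tau=o(n)$.

\begin{definition}
A triangular array is \emph{stable} if there are $\gamma_s\ge0$, free of $n$, with $\sum_s\gamma_s<\infty$, such that $Y$ is $MM^\top$-dependent for every $n$, where $M=\sum_{s\ge0}\gamma_sW^s$. It is \emph{nondegenerate} if $\liminf_n\sigma_n^2/n>0$.
\end{definition}

Stability is the network analogue of absolutely summable moving average coefficients. It does not tie $\gamma_s$ to the degrees.

\subsection{An Overview of the Limit Theorems}

Let $\bar Y$ be the sample mean. Fix $\alpha\in(0,1)$, and let $z_\alpha$ be the $1-\alpha/2$ quantile of $\mathcal N(0,1)$. Estimators and intervals may depend on $Y$ and on the network. An array has a \emph{common mean} if $\E Y_i=\mu_n$ for all $i$, where $\mu_n$ is unknown and unrestricted.

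\begin{theorem}\label{thm:main}
Under Assumption \ref{as:deg}, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition RW holds.
\item[(b)] $S_n/\sigma_n\to_d\mathcal N(0,1)$ for every stable nondegenerate array.
\item[(c)] There is an estimator with $\hat\sigma_n^2/\sigma_n^2\to_p1$ for every stable nondegenerate array with a common mean.
\item[(d)] There are intervals $I_n$ such that, for every array as in \textup{(c)}, $\liminf_n\PM\{\mu_n\in I_n\}\ge1-\alpha$ and the length of $I_n$ is at most $(1+o_p(1))\,2z_\alpha\sigma_n/n$.
\end{enumerate}
If \textup{(a)} holds, one can take $I_n=[\bar Y\pm z_\alpha\hat\sigma_n/n]$, where $\hat\sigma_n$ is the square root of the positive part of
\begin{equation}\label{eq:PR}
\sum_{i,j}1\Big\{\max(R_{ij},R_{ji})>\frac1n\Big\}(Y_i-\bar Y)(Y_j-\bar Y),\qquad R=\tfrac12M_{1/2}.
\end{equation}
If \textup{(a)} fails, then for every $\gamma\in(0,1)$, each of \textup{(b)--(d)} fails already among the systems of Proposition \ref{prop:eq} with that $\gamma$ and Gaussian shocks.
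\end{theorem}

The matrix $R$ is the personalized PageRank matrix. The estimator \eqref{eq:PR} uses no knowledge of the model or of $(\gamma_s)$. The next result locates the boundary for familiar networks.

\begin{prop}\label{prop:nets}
Consider unweighted networks.
\begin{enumerate}
\item[(i)] If $d_i^2$ is uniformly integrable, then Assumption \ref{as:deg} holds and $\delta_n(s)=o(n)$ for every $s$. Hence Condition RW holds.
\item[(ii)] Let links be independent, with expected degrees $\pi_{n,i}$, and put $\pi_n=1\vee\max_i\pi_{n,i}$. Suppose that $\pi_n=n^{o(1)}$ and $1\vee\pi_{n,i}\ge c\pi_n$ for some $c>0$ and all $n,i$. For every $\epsilon>0$ there are sets $\mathcal G_n$ of networks, of probability at least $1-\epsilon-o(1)$, such that the conclusions of \textup{(i)} hold for every sequence chosen from them.
\item[(iii)] For Erd\H{o}s--R\'enyi networks with expected degree $\pi_n\ge n^a$, $a>0$, almost surely Assumption \ref{as:deg} holds and Condition RW fails.
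\end{enumerate}
\end{prop}

Part (ii) applies to the network formation model of KMS, conditionally on the link probabilities.

\subsection{Examples}

Throughout this subsection, $\gamma$ is any fixed number in $(0,1)$.

\subsubsection{Functional Dependence on Independent Variables}
Let each $Y_i$ be a function of independent shocks $\eps_1,\dots,\eps_m$, and let $Y^{(k)}$ be obtained by replacing $\eps_k$ with an independent copy. For an $n\times m$ matrix $M\ge0$, we write $Y\in\mathcal Y_p(M)$ if $Y_i\in L^p$ and
\[
\|Y_i-Y_i^{(k)}\|_p\le M_{ik}\quad\text{for all }i,k .
\]
This is the functional dependence measure of \citet{Wu} and \citet{JWWX}.

\begin{prop}\label{prop:fd}
Every $Y\in\mathcal Y_4(M)$ is $3MM^\top$-dependent.
\end{prop}

\subsubsection{Nonlinear Systems of Equations}
Node $i$ has a state $X_i$, possibly unobserved, in a normed space whose finite dimension may depend on $n$. Write $|\cdot|_*$ for its norm. The states solve $X_i=\phi_i(X,\eps_i)$, and we observe $Y_i=h_i(X)$. The shocks are independent random vectors whose $\ell^1$ norms have uniformly bounded fourth moments.

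\begin{prop}\label{prop:eq}
Suppose that
\begin{align*}
|\phi_i(x,e)-\phi_i(x',e')|_*&\le\gamma\sum_jW_{ij}|x_j-x_j'|_*+\|e-e'\|_{\ell^1},\\
|h_i(x)-h_i(x')|&\le\sum_j(M_\gamma)_{ij}|x_j-x_j'|_* .
\end{align*}
Then the system has a unique solution and $Y$ is stable.
\end{prop}

This covers linear-in-means and Tobit models, and network games with heterogeneous contractive best responses. Since $M_\gamma\ge I+\gamma W$, an outcome may be any Lipschitz function of the node's state and its peers' average state, up to scale.

\subsubsection{Markov Random Fields and Revision Dynamics}
Now let each state lie in a finite set, and let $Y_i=h_i(X)$ with
\begin{equation}\label{eq:out}
|h_i(x)-h_i(x')|\le\sum_j(M_\gamma)_{ij}1\{x_j\ne x_j'\}.
\end{equation}
At the times of independent unit-rate Poisson processes, node $i$ redraws its state from a distribution $p_i(\cdot\mid x)$, where $x$ is the current configuration.

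\begin{prop}\label{prop:dyn}
Suppose that $d_{TV}(p_i(\cdot\mid x),p_i(\cdot\mid x'))\le\gamma\sum_jW_{ij}1\{x_j\ne x_j'\}$. If $X$ has the stationary distribution and \eqref{eq:out} holds, then $Y$ is stable.
\end{prop}

When the $p_i$ are the conditional distributions of a Markov random field, this is Dobrushin's condition. Reversibility is not needed. For example, binary logit choice with index $a_i+b(Wx)_i$ is covered whenever $|b|<4$.

\subsubsection{Contagion}
Let $\eta_i$ be independent standard exponential thresholds. Let $\Lambda_i:\{0,1\}^n\to[0,\infty)$ be nondecreasing and free of $x_i$. The final adoption profile $X$ is the smallest solution of
\[
X_i=1\{\eta_i\le\Lambda_i(X)\},\qquad i=1,\dots,n .
\]
This is a form of the general cascade model of \citet{KKT}. Write $x^{j,b}$ for $x$ with coordinate $j$ set to $b$.

\begin{prop}\label{prop:cont}
Suppose that $1-\exp\{\Lambda_i(x^{j,0})-\Lambda_i(x^{j,1})\}\le\gamma W_{ij}$ for all $i,j,x$. If \eqref{eq:out} holds, then $Y$ is stable.
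\end{prop}

The left side is the probability that adoption by $j$ triggers a node $i$ that has resisted so far. In Propositions \ref{prop:eq}--\ref{prop:cont}, the coefficients $\gamma_s$ can be taken to decay geometrically.

\section{Limit Theorems for Network Dependent Processes}\label{sec:lim}

\subsection{Network Dependence Condition}

For a nonzero matrix $Q\ge0$, rescale the entries to a probability distribution $(q_{ij})$ with marginals $q_{i\cdot}$ and $q_{\cdot j}$. Its \emph{overlap} is
\[
\ov(Q)=\sum_{i,j}\min\{q_{ij},q_{i\cdot}q_{\cdot j}\}\in(0,1].
\]
A small overlap means that a pair drawn according to $Q$ can be told apart from an independent pair.

A \emph{kernel} is a symmetric $n\times n$ matrix $K$. Given $\Theta$ and weights $w_i\ge0$, let
\[
\beta(K)=\frac1{\tau^2}\sum_{i,j}|1-K_{ij}|\Theta_{ij},\qquad v_w(K)=\Big(\sum_{i,j}w_iw_jK_{ij}^2\Big)^{1/2}.
\]
We write $v(K)$ when $w_i=\theta_i/\tau^2$. The kernel $K^*_{ij}=1\{\Theta_{ij}>\theta_i\theta_j/\tau^2\}$ satisfies
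\begin{equation}\label{eq:star}
\beta(K^*)+v(K^*)^2=\ov(\Theta).
\end{equation}
On a sequence of networks, we call kernels with $|K_{ij}|\le1$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{i,j}K_{ij}^2=o(n^2),\qquad\sum_{i,j}|1-K_{ij}|W^s_{ij}=o(n)\ \text{ for every }s\ge0 .
\end{equation}

\begin{lemma}\label{lem:adm}
\textup{(i)} Under Condition RW, the kernel in \eqref{eq:PR} is admissible.

\textup{(ii)} Let Assumption \ref{as:deg} hold and let $K$ be admissible. Let $\Theta=MM^\top$, where $M=\sum_s\gamma_sW^s$ and $0<\sum_s\gamma_s<\infty$. Then $\tau^2\asymp n$ and $\beta(K)\to0$. Moreover, $v_w(K)\to0$ whenever $w_i\le C(1+\theta_i)/n$ for a constant $C$.
\end{lemma}

\subsection{Central Limit Theorem}

Let $d_W$ denote the Wasserstein distance of order one.

\begin{theorem}\label{thm:CLT}
If $Y$ is $\Theta$-dependent and $\sigma>0$, then for every kernel $K$,
\[
d_W\big(S/\sigma,\mathcal N(0,1)\big)\le(\tau/\sigma)^3\,\{2\beta(K)+4v(K)\}.
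\]
In particular, the left side is at most $6(\tau/\sigma)^3\sqrt{\ov(\Theta)}$.
\end{theorem}

For independent variables with bounded fourth moments and $\sigma^2\asymp n$, the bound has the classical order $n^{-1/2}$. For another illustration, fix $d\ge2$, and take a $d$-regular network with $\Theta$ proportional to $M_\gamma^2$. The kernel $1\{\dist(i,j)\le b\}$ has $\beta=O(b\gamma^b)$ and $v^2\le2d^b/n$. If $\gamma=d^{-q}$ and $b=\lfloor\log n/\log(d/\gamma^2)\rfloor$, the bound for a nondegenerate array is $O(n^{-q/(1+2q)}\log n)$. This is a polynomial rate for every $q>0$.

\subsection{An Exact Condition for Functions of Independent Shocks}

The next result drops Assumption \ref{as:deg}. Influence may be directed, hubs are allowed, and the variance need not be of order $n$. For a nonzero $n\times m_n$ matrix $M_n\ge0$, let $c_k=\sum_iM_{n,ik}$ and $\bar\sigma_n^2=\sum_kc_k^2$. Every $Y\in\mathcal Y_p(M_n)$, $p\ge2$, has $\sigma_n\le\bar\sigma_n$, and linear models attain this order.

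\begin{theorem}\label{thm:influence}
Fix $p\in(2,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $S_n/\sigma_n\to_d\mathcal N(0,1)$ for every array with $Y\in\mathcal Y_p(M_n)$ and $\liminf_n\sigma_n/\bar\sigma_n>0$.
\item[(b)] $\ov\big((M_{n,ik}c_k)_{i,k}\big)\to0$.
\end{enumerate}
\end{theorem}

For diagonal $M_n$, (b) is Feller's condition $\max_kc_k/\bar\sigma_n\to0$. In general it adds one requirement: a nonnegligible share of the outcomes must not be able to respond to a nonnegligible share of the shocks. No smoothness and no second-order differences are involved.

\section{Network HAC Estimation}\label{sec:HAC}

\subsection{Consistency}

For a kernel $K$, define
\[
\hat\sigma^2(K)=(Y-\bar Y\one)^\top K(Y-\bar Y\one).
\]
When the means differ across nodes, this estimator can be biased downward, because $K$ need not be positive semidefinite. Following \citet{GD}, we then discard negative eigenvalues, here after a reweighting. For positive weights $w$, let $D=\diag(w)$ and
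\[
K_+=D^{-1/2}(D^{1/2}KD^{1/2})_+D^{-1/2},
\]
where $(\cdot)_+$ replaces negative eigenvalues with zero.

\begin{theorem}\label{thm:HAC}
Let $Y$ be $\Theta$-dependent, and let $w_i\ge\max\{\theta_i/\tau^2,1/n\}$. For every kernel $K$:
\begin{enumerate}
\item[(i)] if $Y$ has a common mean, then $\E|\hat\sigma^2(K)-\sigma^2|\le\tau^2\{\beta(K)+5v_w(K)\}$;
\item[(ii)] for arbitrary means, $\E\max\{\sigma^2-\hat\sigma^2(K_+),0\}\le\tau^2\{\beta(K)+9v_w(K)\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:KMS}
Let Assumption \ref{as:deg} hold. Let $\omega:[0,\infty]\to[-1,1]$ be continuous at zero, with $\omega(0)=1$ and $\omega(x)=0$ for $x>1$. If $b_n\to\infty$ and $\delta_n(b_n)=o(n)$, then $K_{ij}=\omega(\dist(i,j)/b_n)$ is admissible. For this or any other admissible kernel, and every stable nondegenerate array with a common mean,
\[
n(\bar Y-\mu_n)/\hat\sigma(K)\to_d\mathcal N(0,1).
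\]
\end{corollary}

With this kernel, $\hat\sigma^2(K)/n$ is the estimator of KMS. Suitable bandwidths exist in parts (i) and (ii) of Proposition \ref{prop:nets}. The Bartlett kernel is allowed.

\begin{corollary}\label{cor:het}
Let Assumption \ref{as:deg} hold and let $K$ be admissible. Form $K_+$ with $w=M_*M_*^\top\one/n$, where $M_*=\sum_s(1+s)^{-2}W^s$. For every stable nondegenerate array with $\gamma_s=O(s^{-2})$ and arbitrary means, the interval $[\bar Y\pm z_\alpha\hat\sigma(K_+)/n]$ covers $\E\bar Y$ with probability at least $1-\alpha-o(1)$.
\end{corollary}

\subsection{Necessity for General Dependence Matrices}

Beyond the networks of Theorem \ref{thm:main}, the overlap still decides whether the variance can be estimated, provided that each outcome may carry idiosyncratic noise.

\begin{prop}\label{prop:conv}
Suppose that $\Theta_{n,ii}\ge c\,\theta_{n,i}>0$ for some $c>0$ and all $n,i$. There is an estimator with $\hat\sigma_n^2/\sigma_n^2\to_p1$ for all mean-zero $\Theta_n$-dependent arrays with $\liminf_n\sigma_n/\tau_n>0$ if and only if $\ov(\Theta_n)\to0$.
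\end{prop}

\appendix
\section{}

\subsection{Auxiliary Results}

For a function $\xi$ of independent shocks, let
\[
P_k\xi=\E[\xi\mid\eps_1,\dots,\eps_k]-\E[\xi\mid\eps_1,\dots,\eps_{k-1}].
\]
These are mutually orthogonal projections, and they commute with conditioning on any subset of the shocks. Since $P_k\xi=\E[\xi-\xi^{(k)}\mid\eps_1,\dots,\eps_k]$, we have $\|P_k\xi\|_p\le\|\xi-\xi^{(k)}\|_p$.

We will use the entropy inequality $\PM_1(E)\log(1/\PM_0(E))\le\mathrm{KL}(\PM_1\|\PM_0)+\log2$, valid for every event $E$. It shows that
\begin{equation}\label{eq:contig}
\sup_n\mathrm{KL}(\PM_{1,n}\|\PM_{0,n})<\infty\ \text{ and }\ \PM_{0,n}(E_n)\to0\quad\Longrightarrow\quad\PM_{1,n}(E_n)\to0 .
\end{equation}
For Gaussian laws with equal means, the divergence is $\frac12\sum\{x-\log(1+x)\}$, summed over the eigenvalues $x$ of $\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}-I$.

The first lemma is the variance drop inequality of \citet{Hoeffding} and \citet{MB}.

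\begin{lemma}\label{lem:drop}
Let $\xi_\omega\in L^2$ depend only on the shocks in a set $B_\omega$, for finitely many indices $\omega$. Let $w_\omega\ge0$ satisfy $\sum_{\omega:k\in B_\omega}w_\omega\le r$ for every $k$. Then $\Var(\sum_\omega w_\omega\xi_\omega)\le r\sum_\omega w_\omega\Var(\xi_\omega)$.
\end{lemma}

\begin{proof}
Let $\xi_\omega=\sum_{U\subset B_\omega}\xi_{\omega,U}$ be the orthogonal Hoeffding decomposition. For $U\ne\varnothing$, the Cauchy--Schwarz inequality gives $\|\sum_{\omega:U\subset B_\omega}w_\omega\xi_{\omega,U}\|_2^2\le r\sum_\omega w_\omega\|\xi_{\omega,U}\|_2^2$. Sum over $U$.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $\eps$ be a standard Gaussian vector, $c$ a unit vector, and $H$ a nonzero matrix with rows $H_i^\top$. Put $r=\sum_i\|H_i\|$ and $T=\sum_i|H_i^\top\eps|$. Then $T-\E T\ge-r$ and
\[
\sqrt{\Var(T)}\ge(\one^\top Hc)^2/(\sqrt\pi\,r).
\]
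\end{lemma}

\begin{proof}
The first claim holds since $T\ge0$ and $\E T\le r$. For $H_i\ne0$, regressing $c^\top\eps$ on $H_i^\top\eps$ gives
\[
\Cov\big(|H_i^\top\eps|,(c^\top\eps)^2\big)=\sqrt{2/\pi}\,(H_i^\top c)^2/\|H_i\|.
\]
By the Cauchy--Schwarz inequality, the sum over $i$ is at least $\sqrt{2/\pi}\,(\one^\top Hc)^2/r$. Finally, $\Var((c^\top\eps)^2)=2$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:CLT}}]
By scaling, let $\tau=1$. Write $K_i^\top$ for row $i$ of $K$, and let $T=Z^\top KZ$. The quadratic form has slope $(2\|K_i\|_\Theta)_i$, and $\sum_i\theta_i\|K_i\|_\Theta^2=v^2$. Hence $\Var(T)\le4v^2$. By \eqref{eq:lin}, $|\E T-\sigma^2|\le\beta$. Therefore
\begin{equation}\label{eq:T}
\E|T-\sigma^2|\le\beta+2v .
\end{equation}

Let $h\in C^1$ with $|h'|\le1$, and let $N\sim\mathcal N(0,1)$. By Lemma 2.4 of \citet{CGS} and rescaling, the equation
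\[
\sigma^2\phi'(x)-x\phi(x)=h(x)-\E h(\sigma N)
\]
has a $C^2$ solution with $|\phi'|\le1/\sigma$ and $|\phi''|\le2/\sigma^2$. Define
\[
g_i(z)=\phi(\one^\top z)-(K_i^\top z)\,\phi'(\one^\top z).
\]
Then $\sum_iZ_ig_i(Z)=S\phi(S)-T\phi'(S)$, and
\[
\partial_jg_i(z)=(1-K_{ij})\,\phi'(\one^\top z)-(K_i^\top z)\,\phi''(\one^\top z).
\]
Thus $g_i$ has a slope with entries $|1-K_{ij}|/\sigma+2\|K_i\|_\Theta/\sigma^2$. Apply Definition \ref{def:dep} to the functions $z\mapsto z_i$ and $g_i$, and sum over $i$:
\[
|\E[S\phi(S)-T\phi'(S)]|\le\frac\beta\sigma+\frac2{\sigma^2}\sum_i\theta_i\|K_i\|_\Theta\le\frac\beta\sigma+\frac{2v}{\sigma^2}.
\]
The last step uses $\sum_i\theta_i=1$. Together with \eqref{eq:T}, this gives
\[
|\E h(S)-\E h(\sigma N)|\le\frac{2\beta+2v}\sigma+\frac{2v}{\sigma^2}.
\]
Take the supremum over $h$, divide by $\sigma$, and use $\sigma\le1$. The second claim follows from \eqref{eq:star}.
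\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:HAC}}]
Let $\tau=1$, $\bar Z=S/n$ and $\tilde Z=Z-\bar Z\one$. Then $\|\bar Z\|_2\le1/n$ and
\[
\tilde Z^\top K\tilde Z=T-2\bar Z\,\one^\top KZ+\bar Z^2\,\one^\top K\one .
\]
By \eqref{eq:lin} and the bounds on $w$,
\[
\|\one^\top KZ\|_2^2\le\sum_i\theta_i\Big(\sum_jK_{ij}\Big)^2\le n\sum_{i,j}\theta_iK_{ij}^2\le n^2v_w^2 .
\]
Similarly, $|\one^\top K\one|\le n^2v_w$. Since $v\le v_w$, \eqref{eq:T} gives $\E|\tilde Z^\top K\tilde Z-\sigma^2|\le\beta+5v_w$. This proves (i).

For (ii), write $Y-\bar Y\one=\tilde Z+m$ with $m$ nonrandom. Put $t=(m^\top K_+m)^{1/2}$ and $u=K_+m/t$, with $u=0$ if $t=0$. Both $K_+$ and $K_+-K$ are positive semidefinite, so
\[
\hat\sigma^2(K_+)=\tilde Z^\top K_+\tilde Z+2t\,u^\top\tilde Z+t^2\ge\tilde Z^\top K\tilde Z-(u^\top\tilde Z)^2 .
\]
Let $G=(D^{1/2}KD^{1/2})_+$ and $y=D^{-1/2}m$. If $t>0$, then $u^\top Du=y^\top G^2y/y^\top Gy$. This is at most the operator norm of $G$, and so at most $v_w$, the Frobenius norm of $D^{1/2}KD^{1/2}$. Hence $\|u^\top Z\|_2^2\le v_w$ and $(u^\top\one)^2\le n^2v_w$. It follows that $\E(u^\top\tilde Z)^2\le4v_w$.
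\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:adm}}]
(i) We have $R=\sum_s2^{-s-1}W^s$ and $\rho_n(0)=1/n$. For every $m$,
\[
\bar\rho_n:=\frac1n\sum_{i,j}\min\{R_{ij},1/n\}\le\sum_{s\le m}\rho_n(s)+2^{-m-1},
\]
so $\bar\rho_n\to0$. At most $n^2\bar\rho_n$ pairs have $R_{ij}>1/n$. If $K_{ij}=0$, then $W^s_{ij}\le2^{s+1}\min\{R_{ij},1/n\}$. These two facts give \eqref{eq:adm}.

(ii) By scaling, let $\sum_s\gamma_s=1$. Let $\eta(\lambda)$ be the supremum in Assumption \ref{as:deg}(a), and choose $C_0$ with $\sum_jc_{s,j}^2\le C_0n$ for all $n,s$. Since $\tau^2=\|M^\top\one\|^2$ and $\one^\top M\one=n$, we have $n\le\tau^2\le C_0n$. For any set $E$ of nodes, any $s,t$, and any $\lambda>0$, splitting according to whether $c_{t,m}>\lambda$ gives
\begin{equation}\label{eq:UI}
\sum_{i\in E}\sum_{j,m}W^s_{im}W^t_{jm}=\sum_m\Big(\sum_{i\in E}W^s_{im}\Big)c_{t,m}\le\lambda|E|+n\sqrt{C_0\eta(\lambda)} .
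\end{equation}
Averaging with weights $\gamma_s\gamma_t$ gives the same bound for $\sum_{i\in E}\theta_i$. Hence $\theta_i$, and therefore $nw_i$, is uniformly integrable. Now
\[
v_w^2\le\frac{\lambda^2}{n^2}\sum_{i,j}K_{ij}^2+2\Big(\sum_jw_j\Big)\sum_iw_i1\{nw_i>\lambda\}.
\]
Letting $n\to\infty$ and then $\lambda\to\infty$ shows that $v_w\to0$.

Next, $\tau^2\beta=\sum_{s,t}\gamma_s\gamma_tb_n(s,t)$, where
\[
b_n(s,t)=\sum_{i,j,m}|1-K_{ij}|W^s_{im}W^t_{jm}\le2C_0n .
\]
By dominated convergence, it suffices to show that $b_n(s,t)=o(n)$ for fixed $s,t$. Let $E=\{i:d_i/\bar d_n\notin[L^{-1},L]\}$. If $j,m\notin E$, the symmetry of $A$ gives $W^t_{jm}=(d_m/d_j)W^t_{mj}\le L^2W^t_{mj}$. These terms contribute at most $L^2\sum_{i,j}|1-K_{ij}|W^{s+t}_{ij}=o(n)$. The terms with $j\in E$ are bounded by twice the right side of \eqref{eq:UI}. Those with $m\in E$ contribute at most $2\sum_{m\in E}c_{s,m}c_{t,m}$. By Assumption \ref{as:deg}, both bounds can be made an arbitrarily small multiple of $n$, uniformly in $n$, by taking $\lambda$ and then $L$ large.
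\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose that (a) holds. By Lemma \ref{lem:adm}, the kernel in \eqref{eq:PR} has $\beta\to0$ and $v\le v_w\to0$ for every stable nondegenerate array, where $w_i=\theta_i/\tau^2+1/n$. Also $\tau/\sigma$ is eventually bounded. Theorems \ref{thm:CLT} and \ref{thm:HAC}(i) give (b) and (c), and hence (d).

Suppose that (a) fails. Fix $\gamma\in(0,1)$, and let $H_{ij}=\min\{(M_\gamma)_{ij},1/n\}$. Since $\one^\top H\one/n\ge\gamma^s\rho_n(s)$, there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{eq:H}
\one^\top H\one\ge\epsilon n
\end{equation}
along a subsequence. Let $\eps$ and $\eps'$ be independent standard Gaussian vectors in $\R^n$. Consider three models:
\[
Y^{(\mathrm b)}=|H\eps|,\qquad Y^{(0)}=\mu\one+\eps',\qquad Y^{(1)}=\mu\one+\eps'+H\eps .
\]
All three arise from one system as in Proposition \ref{prop:eq}. Take states in $\R^{n+1}$ with the $\ell^1$ norm, satisfying
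\[
X_{i,k}=\gamma\sum_jW_{ij}X_{j,k}+\eps_i1\{k=i\}\quad(k\le n),\qquad X_{i,n+1}=\eps_i' .
\]
Then $X_{i,k}=(M_\gamma)_{ik}\eps_k$. Since $0\le H\le M_\gamma$, each outcome is a $1$-Lipschitz function of the node's own state. The models are therefore stable.

\emph{Failure of \textup{(b)}.} Use $Y^{(\mathrm b)}$ on the subsequence and $Y^{(0)}$ elsewhere. Apply Lemma \ref{lem:fold} with $c=\one/\sqrt n$, noting that $r\le\sqrt n$. On the subsequence, $\sigma_n\ge\epsilon^2\sqrt{n/\pi}$ and $S_n/\sigma_n\ge-\sqrt\pi/\epsilon^2$. The array is nondegenerate, and its standardized sum is bounded below along the subsequence, so it has no normal limit.

\emph{Failure of \textup{(c)}.} Let $\PM_{0,\mu}$ and $\PM_{1,\mu}$ be the laws of $Y^{(0)}$ and $Y^{(1)}$. Their covariance matrices are $I$ and $\Sigma=I+HH^\top$, and both arrays are nondegenerate. The trace of $HH^\top$ is at most one, so $\mathrm{KL}(\PM_{1,\mu}\|\PM_{0,\mu})\le1/2$. If $\hat\sigma_n^2/n\to_p1$ under $\PM_{0,0}$, the same holds under $\PM_{1,0}$ by \eqref{eq:contig}. But \eqref{eq:H} gives $\|H^\top\one\|^2\ge\epsilon^2n$. Hence $\sigma_n^2\ge(1+\epsilon^2)n$ under $\PM_{1,0}$ along the subsequence.

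\emph{Failure of \textup{(d)}.} Suppose that intervals as in (d) exist. The sequence $\mu_n$ is arbitrary, so their properties hold uniformly in $\mu$ in both Gaussian models. Fix $\eta>0$. The probability that $I_n$ is longer than $2(1+\eta)z_\alpha/\sqrt n$ tends to zero uniformly under $\PM_{0,\mu}$. By \eqref{eq:contig}, it does so under $\PM_{1,\mu}$ too.

Draw $\mu$ from $\mathcal N(0,1)$ and then $Y$ from $\PM_{1,\mu}$. Given $Y$, $\mu$ is normal with precision $1+\one^\top\Sigma^{-1}\one$. Since $(1+x)^{-1}\le1-x/2$ on $[0,1]$, this precision is at most $1+n(1-\epsilon^2/2)$ on the subsequence. There the average coverage is at most
\[
2\Phi\big((1+\eta)z_\alpha\sqrt{1-\epsilon^2/2}\big)-1+o(1),
\]
where $\Phi$ is the standard normal distribution function. For small $\eta$ the limit is below $1-\alpha$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollaries \ref{cor:KMS} and \ref{cor:het}}]
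For the distance kernel, $\sum_{i,j}K_{ij}^2\le n\delta_n(b_n)$, and $W^s_{ij}>0$ implies $\dist(i,j)\le s$. So it is admissible. Corollary \ref{cor:KMS} follows from Lemma \ref{lem:adm}(ii) and Theorems \ref{thm:CLT} and \ref{thm:HAC}(i).

In Corollary \ref{cor:het}, the array is $\Theta$-dependent with $\Theta=BM_*M_*^\top$ for some constant $B$. Since $M_*\ge I$, the given weights satisfy $w_i\ge\max\{\theta_i/\tau^2,1/n\}$. Apply Lemma \ref{lem:adm}(ii) and Theorems \ref{thm:CLT} and \ref{thm:HAC}(ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:influence}}]
Delete zero rows and columns of $M$, conditioning on the deleted shocks, which do not affect $Y$. Scale so that $\sum_kc_k^2=1$. The distribution $(M_{ik}c_k)$ has marginals $a_i=\sum_kM_{ik}c_k$ and $c_k^2$. Its overlap is
\[
\rho=\sum_{i,k}c_k\min\{M_{ik},a_ic_k\}.
\]

\emph{\textup{(b)} implies \textup{(a)}.} Let $L=\rho^{-1/2}$, $B_i=\{k:M_{ik}>La_ic_k\}$, and $b_i=\sum_{k\notin B_i}M_{ik}c_k$. Directly from these definitions,
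\begin{equation}\label{eq:three}
\sum_{k\in B_i}c_k^2\le\frac1L,\qquad\sum_{i:k\in B_i}a_i\le\frac1L,\qquad\sum_ib_i\le L\rho .
\end{equation}
Let $V_i=\E[Z_i\mid\eps_k,k\in B_i]$ and $U_i=Z_i-V_i$. Because the projections commute, $\|P_kV_i\|_p\le M_{ik}$ and $\|P_kU_i\|_2\le M_{ik}$.

We first show that $\sum_iU_i$ is negligible. The Efron--Stein inequality, applied conditionally on the shocks in $B_i$, gives
\[
\|U_i\|_2^2\le\sum_{k\notin B_i}M_{ik}^2\le La_ib_i .
\]
Since $\sum_k\|P_kU_i\|_2^2=\|U_i\|_2^2$, the first bound in \eqref{eq:three} yields $\sum_{k\in B_i}c_k\|P_kU_i\|_2\le\sqrt{a_ib_i}$. Using $\|\sum_iP_kU_i\|_2\le c_k$, we obtain
\[
\Big\|\sum_iU_i\Big\|_2^2\le\sum_kc_k\sum_i\|P_kU_i\|_2\le\sum_i\big(b_i+\sqrt{a_ib_i}\big)\le L\rho+\sqrt{L\rho}\to0 .
\]

Next, $\sum_iV_i=\sum_k\Delta_k$, where $\Delta_k=\sum_iP_kV_i$ are martingale differences with $\|\Delta_k\|_p\le c_k$. As $a_i\ge M_{ik}c_k$ and $c_k\le1$, we have $\min\{M_{ik},a_ic_k\}\ge M_{ik}c_k^2$. Hence $\rho\ge c_k^4$ for each $k$, and
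\[
\E\max_k|\Delta_k|^p\le\sum_kc_k^p\le\rho^{(p-2)/4}\to0 .
\]
Write
\[
\sum_k\Delta_k^2=\sum_{i,j,k}M_{ik}M_{jk}\,\xi_{ijk},\qquad\xi_{ijk}=\frac{P_kV_i\,P_kV_j}{M_{ik}M_{jk}},
\]
omitting terms of weight zero. The weights sum to one, and their marginal distribution in $i$, or in $j$, is $(a_i)$. The variable $\xi_{ijk}$ depends only on the shocks in $B_i\cup B_j$, and $\|\xi_{ijk}\|_{p/2}\le1$. By \eqref{eq:three}, each shock appears in terms of total weight at most $2/L$. Truncating $\xi_{ijk}$ at level $t$ and applying Lemma \ref{lem:drop}, we find
\[
\E\Big|\sum_k\Delta_k^2-\E\sum_k\Delta_k^2\Big|\le t\sqrt{2/L}+2t^{1-p/2}.
\]
This tends to zero for $t=L^{1/4}$. Also $\E\sum_k\Delta_k^2=\sigma_n^2+o(1)$, and $\sigma_n$ is bounded away from zero. The martingale CLT of \citet{McLeish} states that a martingale difference array has a $\mathcal N(0,1)$ limit if its largest term tends to zero in $L^2$ and its sum of squares tends to one in probability. Applying it to $\Delta_k/\sigma_n$ proves (a).

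\emph{\textup{(a)} implies \textup{(b)}.} Suppose that $\rho\ge\epsilon>0$ along a subsequence. Let the shocks be standard Gaussian, and put $\kappa=1/\|\eps_1-\eps_1'\|_p$ with $\eps_1'$ an independent copy of $\eps_1$. Let $H_{ik}=\min\{M_{ik},a_ic_k\}$. Take $Y=\kappa|H\eps|$ on the subsequence and $Y=\kappa M\eps$ elsewhere. Then $Y\in\mathcal Y_p(M)$, and $\sigma_n=\kappa$ off the subsequence. In Lemma \ref{lem:fold}, $r\le\sum_ia_i=1$ and $\one^\top Hc=\rho$. So on the subsequence $\sigma_n\ge\kappa\epsilon^2/\sqrt\pi$ and $S_n/\sigma_n\ge-\sqrt\pi/\epsilon^2$. This contradicts (a).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:conv}}]
Let $\tau=1$. If $\ov(\Theta)\to0$, use $Y^\top K^*Y$, with \eqref{eq:star} and \eqref{eq:T}.

For the converse, note that a Gaussian vector with covariance $|\Sigma|\le\Theta$ is $\Theta$-dependent. Indeed, $\|\partial_if(Z)\|_2\le\ell_i$, and for an independent copy $Z'$ the Gaussian interpolation formula reads
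\[
\Cov(f(Z),g(Z))=\int_0^1\sum_{i,j}\Sigma_{ij}\E\big[\partial_if(Z)\,\partial_jg\big(tZ+\sqrt{1-t^2}Z'\big)\big]dt .
\]
Put $D=\diag(\theta)$ and $H_{ij}=\min\{\Theta_{ij},\theta_i\theta_j\}$. The Frobenius norm of $D^{-1/2}HD^{-1/2}$ is at most one. Hence $\Sigma_0=\frac c2D$ and $\Sigma_1=\frac c2(D+\frac12H)$ are positive definite. Both are entrywise at most $\Theta$, since $c\le1$. As $x-\log(1+x)\le x^2$ for $x\ge-1/2$, the divergence between the two Gaussian laws is bounded. The variances of $S$ are $c/2$ and $(c/2)(1+\ov(\Theta)/2)$. By \eqref{eq:contig}, an estimator can be consistent for both only if $\ov(\Theta)\to0$.
\end{proof}

\subsection{Proofs for the Examples}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:deg}}]
Rescale so that $\bar d_n=1$. Part (b) of the assumption follows from Markov's inequality. Since $d_iW^s_{ij}=d_jW^s_{ji}$, we have
\begin{equation}\label{eq:rev}
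c_{s,j}=d_j\sum_iW^s_{ji}/d_i .
\end{equation}
In case (i), $c_{s,j}\le d_j$. In case (ii), the Cauchy--Schwarz and Jensen inequalities give
\[
\Big(\sum_jc_{s,j}^3\Big)^2\le\sum_jd_j^5\cdot\sum_{j,i}d_jW^s_{ji}d_i^{-6}=\sum_jd_j^5\cdot\sum_id_i^{-5}=O(n^2).
\]
Either bound implies part (a).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:nets}}]
(i) Lemma \ref{lem:deg}(i) applies with $\bar d_n=1$. By uniform integrability, for every $\epsilon>0$ there is $\epsilon'>0$ such that any set of at most $\epsilon'n$ nodes has at most $\epsilon n$ nodes within distance one. Iterate this $s$ times. For large $\lambda$, at most $\epsilon n$ nodes are then within distance $s$ of $\{j:d_j>\lambda\}$. Every other node has at most $(1+\lambda)^s$ nodes within distance $s$. Hence $\delta_n(s)\le\epsilon n+(1+\lambda)^s$.

(ii) Recall that $d_i\ge1$. Chernoff bounds give $\E(d_i/\pi_n)^5+\E(\pi_n/d_i)^5\le C$, and $\max_id_i\le6(\pi_n+\log n)$ with probability tending to one. Let $\mathcal G_n$ consist of the networks that satisfy this degree bound and for which the average in Lemma \ref{lem:deg}(ii), with $\bar d_n=\pi_n$, is at most $C/\epsilon$. On $\mathcal G_n$, $\delta_n(s)\le(1+\max_id_i)^s=n^{o(1)}$.

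(iii) We use the matrix Bernstein inequality \citep[Theorem 1.4]{Tropp}. For independent centered symmetric $n\times n$ matrices $X_k$ of operator norm at most one, with $\|\sum_k\E X_k^2\|_{op}\le V$, it gives $\PM\{\|\sum_kX_k\|_{op}\ge t\}\le2n\exp\{-t^2/(2V+2t/3)\}$. With Chernoff bounds and the Borel--Cantelli lemma, it shows that almost surely both $\|A-\E A\|_{op}$ and $\max_i|d_i-\pi_n|$ are $O(\sqrt{\pi_n\log n})$. Thus Lemma \ref{lem:deg}(ii) applies, and $\Delta=W-\one\one^\top/n$ eventually has operator norm at most $n^{-a/3}$. Since $\Delta\one=0$,
\[
W^s_{ij}=c_{s-1,j}/n+(\Delta^s)_{ij}.
\]
By \eqref{eq:rev}, eventually $c_{s-1,j}\ge1/2$. For fixed $s\ge6/a$, we get $W^s_{ij}\ge1/(2n)-n^{-2}$, so $\liminf_n\rho_n(s)\ge1/2$.
\end{proof}

Integrating \eqref{eq:slope} along a segment and using convexity gives
\begin{equation}\label{eq:seg}
|f(z)-f(z')|\le\sum_i|z_i-z_i'|\Big(\alpha_i+\tfrac12|u_i^\top z|+\tfrac12|u_i^\top z'|\Big).
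\end{equation}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:fd}}]
Let $\Theta=3MM^\top$. Martingale differences satisfy $\|\sum_k\Delta_k\|_4^2\le3\sum_k\|\Delta_k\|_4^2$ \citep[Theorem 2.1]{Rio}. Hence $\|u^\top Z\|_4^2\le3\|M^\top|u|\|^2\le\|u\|_\Theta^2$. Since $Z^{(k)}$ has the law of $Z$, \eqref{eq:seg} and H\"older's inequality give $\|P_kf(Z)\|_2\le(M^\top\ell)_k$. Therefore
\[
|\Cov(f(Z),g(Z))|\le\sum_k\|P_kf(Z)\|_2\|P_kg(Z)\|_2\le\ell^\top MM^\top\ell' .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:eq}}]
The system is a contraction in the norm $\max_i|x_i|_*$. Replace $\eps_k$ with a copy $\eps_k'$, and put $b_i=|X_i-X_i^{(k)}|_*$. Then $b\le\gamma Wb+\|\eps_k-\eps_k'\|_{\ell^1}e_k$, where $e_k$ is the $k$th unit vector. So $b\le\|\eps_k-\eps_k'\|_{\ell^1}M_\gamma e_k$. It follows that $Y\in\mathcal Y_4(BM_\gamma^2)$ for a constant $B$. Apply Proposition \ref{prop:fd}, noting that $M_\gamma^2=\sum_s(s+1)\gamma^sW^s$.
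\end{proof}

For the two discrete models, write $C=\gamma W$, $M=M_\gamma$, $\bar\gamma=(1+\gamma)/2$ and $\bar M=M_{\bar\gamma}$. For a function $F$ of the configuration, let $\delta_jF$ be its largest change when only coordinate $j$ changes, and put $\kappa(F)=\|M^\top\delta F\|$. We say that $\xi$ has \emph{envelope} $(F_j)$, with $F_j\ge0$, if for all $x,x'$,
\[
|\xi(x)-\xi(x')|\le\sum_j1\{x_j\ne x_j'\}\,\frac{F_j(x)+F_j(x')}2 .
\]
The \emph{size} of the envelope is the vector with entries $\nu_j=\|F_j(X)\|_2+\kappa(F_j)$.

\begin{lemma}\label{lem:env}
In the models of Propositions \ref{prop:dyn} and \ref{prop:cont}, there is a constant $B$, depending only on $\gamma$, such that for all $\xi,\xi'$ with envelopes of sizes $\nu,\nu'$,
\[
|\Cov(\xi(X),\xi'(X))|\le B\,\nu^\top\bar M\bar M^\top\nu' .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Propositions \ref{prop:dyn} and \ref{prop:cont}}]
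Let $z(x)=h(x)-\E h(X)$, $\Theta_0=M\bar M(M\bar M)^\top$, and $\Theta=(1+\sqrt B)^2\Theta_0$. By \eqref{eq:out}, $u^\top z$ has the constant envelope $M^\top|u|$. Lemma \ref{lem:env} gives $\|u^\top Z\|_2\le\sqrt B\|u\|_{\Theta_0}$. Since $M\le\bar M$, we also have $\kappa(|u^\top z|)\le\|u\|_{\Theta_0}$.

Let $f$ have slope $\ell$ relative to $\Theta$. By \eqref{eq:seg}, $f\circ z$ has the envelope $F_j=\sum_iM_{ij}(\alpha_i+|u_i^\top z|)$. By the two bounds above, its size is at most $M^\top\ell$. Lemma \ref{lem:env} now shows that $Y$ is $\Theta$-dependent. Finally, $M\bar M\le\sum_s(s+1)\bar\gamma^sW^s$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:env} for revision dynamics}]
Let $\Pi_t$ be the semigroup. Its generator is $\sum_j(\E_j-I)$, where $\E_j$ averages over a revision of node $j$. Start two copies of the process at configurations $x,x'$ that differ only at $k$. Use the same clocks, and couple each revision maximally. Let $\chi_j(t)$ indicate that the copies disagree at $j$. Then $\frac d{dt}\E\chi\le-(I-C)\E\chi$. The matrix $G_t=e^{-t(I-C)}$ is nonnegative, so $\E\chi(t)\le G_te_k$. In particular, $\Pi_t\xi$ converges to a constant. Since $G_t\le M$, we also have $\delta_k(\Pi_tF)\le\kappa(F)$ for all $k$, $t$ and $F$.

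Fix $T>0$ and $F\ge0$. Put $\kappa=\kappa(F)$, $\phi_t=\Pi_{T-t}F$, and $m_j(t)=\E[\chi_j(t)\phi_t(X(t))]$, where $X(t)$ is the copy started at $x$. When we differentiate $m_j$, the revisions of nodes other than $j$ cancel against the time derivative of $\phi_t$. What remains is the expectation of $\chi_j\phi_t$ after a revision of $j$, minus $\chi_j\E_j\phi_t$. Given the current pair of configurations, this is at most
\[
(C\chi)_j(\phi_t+\kappa)-\chi_j(\phi_t-\kappa).
\]
Thus $m'\le-(I-C)m+\kappa(I+C)G_te_k$, and
\[
m(T)\le\Pi_TF(x)\,G_Te_k+\kappa T(I+C)G_Te_k .
\]
The same bound holds for the other copy, with $\Pi_TF(x')\le\Pi_TF(x)+\kappa$ in place of $\Pi_TF(x)$. Apply coordinate $j$ of these bounds with $F=F_j$, and sum over $j$:
\[
|\Pi_T\xi(x)-\Pi_T\xi(x')|\le\sum_j(\tilde G_T)_{jk}\{\Pi_TF_j(x)+\kappa(F_j)\},\qquad\tilde G_T=\{I+T(I+C)\}G_T .
\]
At $x=X$, the right side has $L^2$ norm at most $(\tilde G_T^\top\nu)_k$, by stationarity.

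Differentiating $\E[\Pi_t\xi(X)\,\Pi_t\xi'(X)]$ and using stationarity again gives
\[
\Cov(\xi(X),\xi'(X))=\int_0^\infty\sum_k\E\big[\{\Pi_t\xi(X^k)-\Pi_t\xi(X)\}\{\Pi_t\xi'(X^k)-\Pi_t\xi'(X)\}\big]dt,
\]
where $X^k$ is $X$ after one revision of node $k$. So the covariance is at most $\int_0^\infty\nu^\top\tilde G_t\tilde G_t^\top\nu'\,dt$ in absolute value. Expanding the exponential gives $G_t\le e^{-t(1-\gamma/\bar\gamma)}\bar M$. Since $C\bar M\le\bar M$, we get $\tilde G_t\le(1+2t)e^{-t(1-\gamma/\bar\gamma)}\bar M$, and the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:env} for contagion}]
In Steps 1 and 2 we allow any product law under which each $\eta_i$ is either $0$ (the node is forced on), or $\infty$ (forced off), or a standard exponential shifted by a nonnegative constant. For a set $E$ of nodes, let $X^{E,b}$ be the smallest solution with the nodes of $E$ forced to $b$. It does not depend on their thresholds. Forcing off nodes that do not adopt, or forcing on nodes that do, leaves the smallest solution unchanged. In particular, $X\in\{X^{k,0},X^{k,1}\}$ for every $k$.

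\emph{Step 1: a path bound.} For a path $\pi=(i_0,\dots,i_s)$ of distinct nodes, let $w(\pi)=\prod_{m=1}^sC_{i_mi_{m-1}}$. We claim that for $F\ge0$ and $b\in\{0,1\}$,
\begin{equation}\label{eq:path}
\E\big[1\{X_j^{k,1}\ne X_j^{k,0}\}F(X^{k,b})\big]\le\sum_{\pi\text{ from }k\text{ to }j}w(\pi)\,\E F(X^{\pi,b}).
\end{equation}
Start with $x=X^{k,0}$ and a queue containing $k$. Repeatedly remove the first node $l$ of the queue and set $x_l=1$. Then append, in increasing order, every node $i$ not queued before with $x_i=0$ and $\eta_i\le\Lambda_i(x)$, and call $l$ its parent. By monotonicity, this run ends at $X^{k,1}$. When $l$ becomes the parent of $i$, we have $\Lambda_i(x^{l,0})<\eta_i\le\Lambda_i(x^{l,1})$.

If $X_j^{k,1}\ne X_j^{k,0}$, then $j$ has a line of ancestors $\pi$ that starts at $k$. On this event, $X^{k,b}=X^{\pi,b}$ for both values of $b$. Moreover, the run coincides with a modified run, which starts at $X^{\pi,0}$ and queues $i_m$ exactly when $i_{m-1}$ is removed. The modified run uses only thresholds off $\pi$. Given those thresholds, the event confines each $\eta_{i_m}$, $m\ge1$, to a fixed interval $(a,a']$ with $a\ge0$ and $1-e^{a-a'}\le C_{i_mi_{m-1}}$. This has conditional probability at most $w(\pi)$, which proves \eqref{eq:path}.

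\emph{Step 2: the effect of one node.} The paths of length $s$ from $k$ to $j$ have total weight at most $(C^s)_{jk}$. Taking the constant function in \eqref{eq:path}, we see that for any $F$,
\[
\E|F(X^{k,1})-F(X^{k,0})|\le(M^\top\delta F)_k\le\kappa(F).
\]
So forcing one node changes $\E F(X)$ by at most $\kappa(F)$. Forcing the $s+1$ nodes of $\pi$ one at a time gives $\E F(X^{\pi,b})\le\E F(X)+(s+1)\kappa(F)$. Combine this with \eqref{eq:path} and $M^2=\sum_s(s+1)C^s$:
\begin{equation}\label{eq:one}
\E|\xi(X^{k,1})-\xi(X^{k,0})|\le\sum_j(M^2)_{jk}\{\E F_j(X)+\kappa(F_j)\}.
\end{equation}

\emph{Step 3: a martingale.} Return to the original law. Start from $x=0$ and sweep $n$ times through the nodes. On visiting a node $k$ with $x_k=0$, reveal $\chi=1\{\eta_k\le\Lambda_k(x)\}$ and set $x_k=\chi$. The final configuration is $X$. Let $\mathcal F_t$ be the history after $t$ visits. Given $\mathcal F_t$, we may regard the adopters as forced on, and the other thresholds are independent shifted exponentials. Hence \eqref{eq:one} holds conditionally.

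At a visit to $k$ that reveals $\chi_t$, the increment of $\E[\xi(X)\mid\mathcal F_t]$ is $(\chi_t-q_t)\Delta_t$. Here $q_t=\E[\chi_t\mid\mathcal F_{t-1}]$, and $\Delta_t$ is the difference between the conditional expectations of $\xi(X)$ for the two values of $\chi_t$, taken to be zero if $q_t=0$. Other visits contribute nothing. If $\chi_t=1$, then $X=X^{k,1}$. Since $X^{k,0}$ and $X^{k,1}$ do not depend on $\eta_k$, \eqref{eq:one} gives
\[
|\Delta_t|\le\Gamma_k:=\sum_j(M^2)_{jk}\Big\{\max_r\E[F_j(X)\mid\mathcal F_r]+\kappa(F_j)\Big\}.
\]
Define $\Delta_t'$ and $\Gamma_k'$ in the same way for $\xi'$. Each node adopts at most once, so
\[
|\Cov(\xi(X),\xi'(X))|\le\sum_t\E\big[q_t|\Delta_t\Delta_t'|\big]=\sum_t\E\big[\chi_t|\Delta_t\Delta_t'|\big]\le\sum_k\E[\Gamma_k\Gamma_k'].
\]
By Doob's inequality, $\|\Gamma_k\|_2\le2((M^2)^\top\nu)_k$. The claim follows because $M^2\le\sup_s\{(s+1)(\gamma/\bar\gamma)^s\}\,\bar M$.
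\end{proof}

\begin{thebibliography}{99}

\bibitem[Acemoglu et~al.(2012)]{ACOT} Acemoglu, D., Carvalho, V.~M., Ozdaglar, A., Tahbaz-Salehi, A., 2012. The network origins of aggregate fluctuations. Econometrica 80, 1977--2016.

\bibitem[Bolthausen(1982)]{Bolthausen} Bolthausen, E., 1982. On the central limit theorem for stationary mixing random fields. Annals of Probability 10, 1047--1050.

\bibitem[Bulinski and Shashkin(2007)]{BS} Bulinski, A., Shashkin, A., 2007. Limit Theorems for Associated Random Fields and Related Systems. World Scientific.

\bibitem[Chandrasekhar et~al.(2023)]{CJMT} Chandrasekhar, A.~G., Jackson, M.~O., McCormick, T.~H., Thiyageswaran, V., 2023. General covariance-based conditions for central limit theorems with dependent triangular arrays. arXiv:2308.12506.

\bibitem[Chatterjee(2008)]{Chatterjee} Chatterjee, S., 2008. A new method of normal approximation. Annals of Probability 36, 1584--1610.

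\bibitem[Chen et~al.(2011)]{CGS} Chen, L.~H.~Y., Goldstein, L., Shao, Q.-M., 2011. Normal Approximation by Stein's Method. Springer.

\bibitem[Doukhan et~al.(2005)]{DLLY} Doukhan, P., Lang, G., Louhichi, S., Ycart, B., 2005. A functional central limit theorem for interacting particle systems on transitive graphs. arXiv:math-ph/0509041.

\bibitem[Doukhan and Louhichi(1999)]{DL} Doukhan, P., Louhichi, S., 1999. A new weak dependence condition and applications to moment inequalities. Stochastic Processes and their Applications 84, 313--342.

\bibitem[El~Machkouri et~al.(2013)]{EVW} El Machkouri, M., Voln\'y, D., Wu, W.~B., 2013. A central limit theorem for stationary random fields. Stochastic Processes and their Applications 123, 1--14.

\bibitem[Fang et~al.(2025)]{FXZ} Fang, X., Xie, Y., Zhao, Y.-K., 2025. Central limit theorem for high temperature spin models via martingale embedding. arXiv:2511.06196.

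\bibitem[F\"ollmer(1982)]{Follmer} F\"ollmer, H., 1982. A covariance estimate for Gibbs measures. Journal of Functional Analysis 46, 387--395.

\bibitem[Gao and Ding(2025)]{GD} Gao, M., Ding, P., 2025. Causal inference in network experiments: Regression-based analysis and design-based properties. Journal of Econometrics.

\bibitem[Hoeffding(1948)]{Hoeffding} Hoeffding, W., 1948. A class of statistics with asymptotically normal distribution. Annals of Mathematical Statistics 19, 293--325.

\bibitem[Jiang et~al.(2025)]{JWWX} Jiang, W., Wang, Y., Wu, Z., Xu, X., 2025. Limit theorems for network data without metric structure. arXiv:2511.17928.

\bibitem[Kelejian and Prucha(2001)]{KP} Kelejian, H.~H., Prucha, I.~R., 2001. On the asymptotic distribution of the Moran I test statistic with applications. Journal of Econometrics 104, 219--257.

\bibitem[Kempe et~al.(2003)]{KKT} Kempe, D., Kleinberg, J., Tardos, \'E., 2003. Maximizing the spread of influence through a social network. Proceedings of the Ninth ACM SIGKDD Conference, 137--146.

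\bibitem[Kojevnikov et~al.(2021)]{KMS} Kojevnikov, D., Marmer, V., Song, K., 2021. Limit theorems for network dependent random variables. Journal of Econometrics 222, 882--908. arXiv:1903.01059.

\bibitem[Kojevnikov and Song(2023)]{KS} Kojevnikov, D., Song, K., 2023. Some impossibility results for inference with cluster dependence with large clusters. Journal of Econometrics 237.

\bibitem[K\"unsch(1982)]{Kunsch} K\"unsch, H., 1982. Decay of correlations under Dobrushin's uniqueness condition and its applications. Communications in Mathematical Physics 84, 207--222.

\bibitem[Leung(2022)]{Leung} Leung, M.~P., 2022. Causal inference under approximate neighborhood interference. Econometrica 90, 267--293.

\bibitem[Li and Lunde(2026)]{LL} Li, W., Lunde, R., 2026. Central limit theorems and network-free inference for heterogeneous spatial autoregressions on sparse graphons. arXiv:2610.40630.

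\bibitem[Madiman and Barron(2007)]{MB} Madiman, M., Barron, A., 2007. Generalized entropy power inequalities and monotonicity properties of information. IEEE Transactions on Information Theory 53, 2317--2329.

\bibitem[McLeish(1974)]{McLeish} McLeish, D.~L., 1974. Dependent central limit theorems and invariance principles. Annals of Probability 2, 620--628.

\bibitem[Menz(2014)]{Menz} Menz, G., 2014. A Brascamp--Lieb type covariance estimate. Electronic Journal of Probability 19.

\bibitem[Newman(1980)]{Newman} Newman, C.~M., 1980. Normal fluctuations and the FKG inequalities. Communications in Mathematical Physics 74, 119--128.

\bibitem[Rio(2009)]{Rio} Rio, E., 2009. Moment inequalities for sums of dependent random variables under projective conditions. Journal of Theoretical Probability 22, 146--163.

\bibitem[Sasaki and Zheng(2026)]{SZ} Sasaki, Y., Zheng, B., 2026. Inference for high-dimensional network data. arXiv:2608.26522.

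\bibitem[Tropp(2012)]{Tropp} Tropp, J.~A., 2012. User-friendly tail bounds for sums of random matrices. Foundations of Computational Mathematics 12, 389--434.

\bibitem[Wu(2005)]{Wu} Wu, W.~B., 2005. Nonlinear system theory: Another look at dependence. Proceedings of the National Academy of Sciences 102, 14150--14154.

\end{thebibliography}

\end{document}
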